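\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The spin-$S$ triangular antiferromagnet]{Order at positive temperature in the spin-$S$ Ising antiferromagnet on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-$1/2$ Ising antiferromagnet on the triangular lattice has no finite-temperature transition. Simulations indicate that the model orders when the spin $S$ is large enough. We prove that for every $S\ge 6$ it breaks both translation and spin-flip symmetry, at zero temperature and at all sufficiently low positive temperatures. Numerical estimates of the zero-temperature threshold go up to $11/2$, and the previous Peierls bound, also at zero temperature, is $62$. For $S\ge10$ we show that the sublattice magnetizations are $(m,-m,0)$ with $m>0$. For large $S$ we show that there are exactly six periodic pure phases at low temperature.
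\end{abstract}

\keywords{Frustration, order by disorder, lozenge tilings, Peierls argument}
\maketitle

\section{Introduction}

\subsection{History}
Wannier \cite{W} solved the spin-$1/2$ antiferromagnet on the triangular lattice and found no transition at positive temperature. Its ground states correspond to lozenge tilings, that is, to dimer coverings of the honeycomb lattice \cite{BH}, and their spin correlations decay like a power of the distance \cite{St}.

Nagai, Miyashita and Horiguchi \cite{NMH} observed that this picture depends on the size of the spin. They found that the ground states are ordered once $S$ exceeds a critical value $S_c$, with two sublattices oppositely magnetized and the third disordered. The bound quoted from their Peierls argument is $S_c\le62$. Numerical values of $S_c$ range from about $2$ \cite{ZH} and about $3$ \cite{LHL} to $11/2$ \cite{Y}.

As far as we know, it has not been proved for any $S$ that the order survives at positive temperature. This is not automatic, since thermal defects destroy the height function of the ground states. The ground states have positive entropy, so standard Pirogov--Sinai theory does not apply, and extensions such as \cite{BKL} are perturbative and would need $S$ to be very large. In this paper we prove that the order survives for all $S\ge6$.

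\subsection{The model}
Let $e_1,e_2,e_3$ be the unit vectors at angles $0$, $2\pi/3$ and $4\pi/3$, and let $\T$ be the lattice they generate. It splits into sublattices $\T_i$, $i\in\Z_3$, where $0\in\T_0$ and adding any $e_l$ raises the index by one. The lattice $\T_0$ is generated by
\[
d_1=e_1-e_2,\qquad d_2=e_2-e_3,\qquad d_3=e_3-e_1 .
\]
Fix $S\in\frac12\mathbb N$ and put $q=2S+1$. The spins are $s_x\in\{-S,-S+1,\dots,S\}$, and the Hamiltonian is
\[
H(s)=\sum_{x\sim y}s_xs_y .
\]
We consider Gibbs measures at inverse temperature $\beta\in(0,\infty]$. For $\beta=\infty$ these are the measures carried by configurations that minimize the energy of every triangle, with uniform conditional laws in finite sets. A measure is \emph{periodic} if it is invariant under a finite-index subgroup of $\T$.

\subsection{Six patterns}
An edge is \emph{satisfied} if its spins are $S$ and $-S$. Its \emph{label} is $\pi=(i,j)$ if the spin $S$ is on $\T_i$ and the spin $-S$ is on $\T_j$. We then call it a $\pi$-edge, and we write $k(\pi)$ for the third index. Translations and the spin flip $s\mapsto-s$ permute the six labels transitively.

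Let $X_x$ be the hexagon formed by the six triangles at $x$. The edges between $\T_i$ and $\T_j$ form a honeycomb lattice whose faces are the $X_x$ with $x\in\T_{k(\pi)}$. A \emph{$\pi$-circuit} is a simple closed path of $\pi$-edges. We describe order by the tail events
\[
\Omega_\pi=\{\text{every finite set is surrounded by a $\pi$-circuit}\}.
\]

\subsection{Informal picture and results}
If the whole honeycomb consists of $\pi$-edges, each spin on $\T_{k(\pi)}$ can take $q$ values at no cost. A general ground state is a tiling by hexagons and lozenges, in which chains of lozenges separate regions with different labels. A lozenge has a third of the area of a hexagon, so it should cost a factor $q^{-1/3}$. The chains are directed walks with steps $d_1,d_2,d_3$. Their shortest loops can be absorbed into the ordered regions, and the growth rate of the remaining walks is less than $13^{1/3}$. At low temperature the chains can also end, but only at rare defects.

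In the three theorems below, $C_0$ is a sufficiently large absolute constant.

\begin{thm}\label{thm:main}
Let $S\ge6$ and $C_0\log S\le\beta\le\infty$.
\begin{enumerate}
\item Under every Gibbs measure, the six events $\Omega_\pi$ are almost surely disjoint.
\item There are $\T_0$-invariant Gibbs measures $\mu_\pi$ with $\mu_\pi(\Omega_\pi)=1$. Translations and the spin flip permute them as they permute the labels.
\item If $\beta<\infty$, every periodic Gibbs measure is carried by $\bigcup_\pi\Omega_\pi$.
\end{enumerate}
\end{thm}

Thus, at low positive temperature, no extremal periodic Gibbs measure is invariant under the spin flip or under a unit translation. The Gibbs measure is unique at high temperature \cite{G}, so there is a phase transition. For slightly larger $S$ we can detect the order with a single spin.

\begin{thm}\label{thm:mag}
Let $S\ge10$, $C_0\log S\le\beta\le\infty$ and $\pi=(i,j)$. There is $m\ge S/50$ such that $\mu_\pi(s_x)$ equals $m$ on $\T_i$, $-m$ on $\T_j$ and $0$ on $\T_{k(\pi)}$.
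\end{thm}

Such magnetizations could also come from a mixture of two ferrimagnetic states. The next result excludes this for large $S$.

\begin{thm}\label{thm:six}
There is $S_1$ such that the following holds for $S\ge S_1$ and $C_0\log S\le\beta\le\infty$. The measure $\mu_\pi$ is the only Gibbs measure carried by $\Omega_\pi$. It is extremal, and its covariances of local functions decay exponentially. If $\beta<\infty$, the periodic Gibbs measures are exactly the convex combinations of the six $\mu_\pi$.
\end{thm}

\subsection{Overview of the paper}
Section \ref{sec:setup} assigns a tiling and a family of contours to every configuration. Section \ref{sec:wall} bounds the probability of a contour. Theorems \ref{thm:main}, \ref{thm:mag} and \ref{thm:six} are proved in Sections \ref{sec:main}, \ref{sec:mag} and \ref{sec:six}. The appendix contains two counts of words, both of which can be checked by hand.

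\section{Setup}\label{sec:setup}

\subsection{Defects and boundary conditions}
Up to a constant, $H$ is the sum over triangles $\Delta=\{x,y,z\}$ of
\[
E_\Delta=\frac{s_xs_y+s_ys_z+s_zs_x+S^2}{2}
=\frac{\prod_{v\in\Delta}(S+s_v)+\prod_{v\in\Delta}(S-s_v)}{4S}.
\]
Hence $E_\Delta\ge0$, with equality exactly when $\Delta$ has a satisfied edge. Any other triangle is called a \emph{defect}. Substituting $s_v=S-u_v$ shows that $2E_\Delta$ is an integer, so a defect has energy at least $1/2$.

A \emph{$\pi$-domain} $\Lambda$ is the closed region bounded by a simple closed path in the honeycomb of $\pi=(i,j)$. We write $\mu^\pi_\Lambda$ for the Gibbs distribution of the spins interior to $\Lambda$ when all other spins equal $S$ on $\T_i$, $-S$ on $\T_j$ and $S-1$ on $\T_{k(\pi)}$. Only the spins on $\partial\Lambda$ affect the interior.

\subsection{Tiles}
A site $x$ is \emph{free} if the six sides of $X_x$ are satisfied. A \emph{lozenge} is a union of two adjacent triangles whose four outer sides are satisfied. Its short diagonal is then not satisfied, so distinct lozenges have disjoint interiors.

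From now on, \emph{diagonal} means the long diagonal of a lozenge. We direct it along $d_1$, $d_2$ or $d_3$. A diagonal joins two sites of some $\T_i$. The obtuse corner on its left is in $\T_{i+1}$, and the one on its right is in $\T_{i-1}$.

A \emph{ring} consists of six lozenges whose diagonals form an equilateral triangle, with two diagonals on each side. It encloses a single hexagon $X_x$, and $x$ is free. The union of the ring and $X_x$ is called a \emph{trefoil}. Geometrically, a trefoil is a union of three faces of a honeycomb that meet at $x$.

We select non-overlapping hexagons and trefoils, called \emph{patches}, in three steps.
\begin{enumerate}
\item Select $X_x$ for every free $x$ with $|s_x|<S$. No two such sites are adjacent.
\item For $i=0,1,2$ in turn, select $X_x$ for every free $x\in\T_i$ that is not adjacent to a center already selected.
\item Go through the classes of $\T/10\T$ in a fixed order. If a site $x$ of the current class is the center of a ring that overlaps no current patch, replace $X_x$ by the trefoil.
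\end{enumerate}
In the last step $X_x$ has indeed been selected. Otherwise a neighbor of $x$ would have been selected, and its hexagon would overlap the ring. The rule is periodic and has finite range.

A patch contains no defect, and its boundary consists of satisfied edges with a single label. In particular, a lozenge either lies in a patch or overlaps no patch. In the second case we call it \emph{exposed}. A triangle is \emph{residual} if it belongs to no patch and to no lozenge. Every defect is residual.

\begin{lemma}\label{lem:tiles}
Every residual triangle shares a vertex with a defect. Moreover, the word of steps of a directed path of exposed diagonals has no factor
\begin{equation}\label{eq:forbidden}
abc,\qquad aabbcc,\qquad abbcca,\qquad\text{where }\{a,b,c\}=\{d_1,d_2,d_3\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta$ be residual and not a defect. Suppose that it has a vertex $x$ with $|s_x|<S$. Then $x$ is not free, by step (1), so one of the triangles at $x$ is a defect. Otherwise $\Delta$ has exactly one unsatisfied edge. The triangle across that edge is a defect, as the two would otherwise form a lozenge.

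A factor $abc$ gives three exposed lozenges that fill a hexagon with a free center. Step (2) would have selected this hexagon. The other two factors give a ring of exposed lozenges, which step (3) excludes.
\end{proof}

\subsection{Contours}
Let $\Sigma$ be the union of the closed residual triangles and the exposed diagonals. A \emph{contour} is a connected component of $\Sigma$. Its \emph{tiles} are its residual triangles and the lozenges of its diagonals. If a contour $K$ has $n$ diagonals and $r$ residual triangles, we put $|K|=n+r$. Two lozenges do not lie in the same contour merely because they touch. This is what keeps the number of contours small.

Define a label $\lambda$ on the complement of $\Sigma$ as follows. On a patch, it is the label of the boundary. On each of the halves into which an exposed diagonal cuts its lozenge, it is the common label of the two sides of that half. Pieces that share a lattice edge get the label of that edge. So $\lambda$ is well defined and locally constant.

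\begin{lemma}\label{lem:balance}
At a site that lies on no residual triangle, there are as many incoming exposed diagonals as outgoing ones.
\end{lemma}

\begin{proof}
The satisfied edges at the site have at most two labels, one for the directions $e_l$ and one for the directions $-e_l$. Go around the site counterclockwise. Then $\lambda$ changes from the first label to the second at each incoming diagonal, changes back at each outgoing diagonal, and changes nowhere else.
\end{proof}

\section{The probability of a contour}\label{sec:wall}

\subsection{Removing a wall}
A \emph{wall} is a finite union $W$ of triangles, with prescribed spins at all of its vertices, which has the following property. The remaining triangles can be divided into an unbounded set $R_0$ and bounded sets $R_1,\dots,R_p$, with labels $\pi_0,\dots,\pi_p$, so that every boundary edge of $R_l$ is a $\pi_l$-edge of $W$. Each $R_l$ is then a union of hexagons centered on $\T_{k(\pi_l)}$.

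We write $|W|$ for the number of triangles of $W$ and $E(W)$ for their total energy. The event that the prescribed spins occur is denoted by $[W]$.

\begin{lemma}\label{lem:iswall}
The tiles of a finite contour form a wall. So do the lozenges along a simple directed cycle of diagonals.
\end{lemma}

\begin{proof}
Let $K$ be a finite contour, let $W$ be the union of its tiles, and let $U$ be a component of $\mathbb R^2\setminus K$. Since $K$ is connected, the points of $U$ within a small distance of $K$ form a connected collar. The collar avoids $\Sigma$, so $\lambda$ has a constant value $\pi_U$ on it.

Let $R_U$ consist of the triangles outside $W$ whose interiors lie in $U$. A boundary edge of $R_U$ is a side of a lozenge of $K$, or it separates a residual triangle of $K$ from a patch or a lozenge. In both cases it is satisfied and borders the collar, so its label is $\pi_U$.

Along a directed cycle, all acute corners lie in one sublattice and carry the same spin. The obtuse corners on the left lie in a second sublattice, and those on the right lie in the third. So the inner sides have one label and the outer sides have another.
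\end{proof}

The next proof translates the regions inside the wall, a device introduced by Dobrushin \cite{D} for the hard-core gas. Versions with three sublattices appear in \cite{HP,DPSS}.

\begin{lemma}\label{lem:repair}
Let $W$ be a wall. Let $\nu$ be a Gibbs measure, or a measure $\mu_\Lambda^\pi$ with $W\subset\Lambda$. If the event $A$ depends only on the spins in $R_0$, then
\[
\nu([W]\cap A)\le q^{-|W|/6}e^{-\beta E(W)}\,\nu(A).
\]
For $\beta=\infty$, the exponential is read as the indicator of $E(W)=0$.
\end{lemma}

\begin{proof}
We may assume that $k(\pi_0)=0$. Partition $\T$ into the triples $\{x,x+e_1,x-e_3\}$, $x\in\T_0$. The sites of a triple are mutually adjacent.

Take a configuration in $[W]\cap A$. Translate each $R_l$, together with its spins, by $0$, $-e_1$ or $e_3$ according as $k(\pi_l)$ is $0$, $1$ or $2$. This moves the center of each hexagon of $R_l$ to the $\T_0$-site of its triple. The hexagons of all the $R_l$ have disjoint interiors, so no two of their centers are adjacent. Hence no two centers have the same image, and the translated regions do not overlap.

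Flip the spins of a translated region if necessary, so that its boundary has label $\pi_0$. The region $R_0$ is unchanged. By comparing areas, exactly $|W|/6$ faces of the honeycomb are left uncovered. Make their sides $\pi_0$-edges and give their centers arbitrary spins.

We have produced $q^{|W|/6}$ configurations in $A$. Each has energy lower by $E(W)$, because the translated triangles keep their energies and the new hexagons contain no defect. Given $W$, any one of these configurations determines the original one. Only spins interior to the bounded set $\mathbb R^2\setminus R_0$ have changed, and this set lies in $\Lambda$ if $W$ does. Conditioning on all other spins and summing the Boltzmann weights gives the inequality.
\end{proof}

\subsection{Summing over contours}
For a finite contour $K$ with $n$ diagonals and $r$ residual triangles, set
\[
w(K)=2\,q^{-n/3}\delta^{r},\qquad \delta=q^3e^{-\beta/26}.
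\]

\begin{lemma}\label{lem:product}
Under any Gibbs measure and any $\mu_\Lambda^\pi$, the probability that given distinct finite contours $K_1,\dots,K_p$ all occur is at most $\prod_l w(K_l)$.
\end{lemma}

\begin{proof}
One spin of a lozenge determines the other three. So there are at most $2q^{3r}$ possible spin assignments on the tiles of a contour. Each triangle shares a vertex with twelve others, so by Lemma \ref{lem:tiles} the contour has at least $r/13$ defects. Its wall therefore satisfies $|W|\ge2n$ and $E(W)\ge r/26$.

Fix the spins on the tiles of all $p$ contours. One of the contours encloses none of the others, and the tiles of the others lie in its region $R_0$. Apply Lemma \ref{lem:repair} to this contour, continue by induction, and sum over the spins.
\end{proof}

Put $t=0.426$ and $\rho=q^{-1/3}/t$. Since $13t^3>1$, we have $\rho<1$ for $S\ge6$.

\begin{lemma}\label{lem:sum}
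There is an absolute constant $C$ such that, for $S\ge6$, $\beta\ge C_0\log S$, every site $x$ and every $N\ge1$,
\[
\sum_{K\ni x,\ |K|=N}w(K)\le CN^2\rho^N .
\]
The contours with $r\ge1$ contribute at most $C(\delta/\rho)N^2\rho^N$.
\end{lemma}

\begin{proof}
Let $a_n$ be the number of words of length $n$ with no factor \eqref{eq:forbidden}. Lemma \ref{lem:words} in the appendix shows that $G=\sum_{n\ge0}a_nt^n$ is finite.

If $r=0$, then $K$ has an Euler circuit starting at $x$, by Lemma \ref{lem:balance}. By Lemma \ref{lem:tiles}, these contours contribute at most $2a_Nq^{-N/3}\le2G\rho^N$.

Now let $r\ge1$, and call the vertices of the residual triangles \emph{terminals}. By Lemma \ref{lem:balance}, the diagonals of $K$ can be partitioned into closed trails and directed trails between terminals. Since $K$ is connected, the closed trails can successively be started at a terminal or spliced into another trail. So we may assume that every trail starts and ends at a terminal. There are then at most $9r$ trails.

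Join two residual triangles if they share a vertex or contain the two ends of a trail. Choose a root triangle and a spanning tree of the resulting connected graph. Given the position of the root, $K$ is determined by:
\begin{itemize}
\item the shape of the tree, for which there are at most $4^r$ choices;
\item a bounded number of choices for each tree edge and each trail, which specify the corners and triangles at which it is attached;
\item the words of the trails.
\end{itemize}
Thus the sum of $t^n$ over the contours with a given root and $r$ residual triangles is at most $C_1^r$, where $C_1$ is absolute. If $x\in K$ and $|K|=N$, the root has $O(N^2)$ possible positions. Finally,
\[
w(K)=2\rho^N\,t^n(\delta/\rho)^r ,
\]
and $C_1\delta/\rho\le1/2$ if $C_0$ is large. Summing over $r\ge1$ completes the proof.
\end{proof}

\section{The model for $S\ge6$}\label{sec:main}

In this section and in Section \ref{sec:six}, the positive constants $c$ and $C$ may depend on $S$ and $\beta$. Let $B_n$ be the disc of radius $n$ about the origin, with $n$ large. Let $D_n^\pi$ be the event that
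\begin{itemize}
\item every contour meeting $B_{3n}$ has diameter at most $n/10$, and
\item $\lambda=\pi$ at every point of $B_{2n}$ that is neither on nor enclosed by one of these contours.
\end{itemize}
This event depends only on the spins in $B_{4n}$.

\begin{lemma}\label{lem:D}
The six events $D_n^\pi$ are disjoint, and on $D_n^\pi$ a $\pi$-circuit in $B_{3n}$ surrounds $B_n$. For every $\pi$-domain $\Lambda$ and every Gibbs measure $\nu$,
\begin{equation}\label{eq:D}
\mu_\Lambda^\pi(D_n^\pi)\ge1-Ce^{-cn},\qquad
\nu(\Omega_\pi\setminus D_n^\pi)\le Ce^{-cn}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $D_n^\pi$ holds, and fill in the contours that meet $B_{3n}$. The maximal filled contours are disjoint compact sets of diameter at most $n/10$. Follow the circle of radius $3n/2$, making a detour around each of them. This gives a closed curve in $B_{2n}$ on which $\lambda=\pi$. In particular, the six events are disjoint.

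The curve passes only through patches and half-lozenges with label $\pi$. Pushing it onto their sides gives a closed walk of $\pi$-edges that winds around $B_n$. This walk contains the required circuit.

Under $\mu_\Lambda^\pi$, the exterior of $\Lambda$ is covered by hexagons from step (1). So $\lambda=\pi$ at every point that is neither on nor enclosed by a contour. Hence $D_n^\pi$ can fail only if a contour of diameter greater than $n/10$ meets or surrounds $B_{3n}$. Such a contour has size $N\ge cn$ and passes within distance $CN$ of the origin. Lemmas \ref{lem:product} and \ref{lem:sum} give the first bound.

For the second bound, condition on the outermost $\pi$-circuit in $B_L$ that surrounds $B_{4n}$, when there is one. This conditioning involves no spin interior to the circuit, so the interior has law $\mu_\Lambda^\pi$. Apply the first bound and let $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:finite}
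If $\beta<\infty$ and $\nu$ is a periodic Gibbs measure, then almost surely all contours are finite.
\end{lemma}

\begin{proof}
Let $N_L$ be the number of sites of $B_L$ that are joined to $\partial B_L$ within $\Sigma$. It depends only on the spins in $B_{L+C}$. Choose a $\pi$-domain $\Lambda$ that contains this disc in its interior and has a boundary of length $O(L)$.

We have $N_L\le3\sum|K|$, where the sum is over the contours that meet $\partial B_L$. For small $c>0$, Lemmas \ref{lem:product} and \ref{lem:sum} give
\[
\mu_\Lambda^\pi\big(e^{cN_L}\big)\le\prod_{K\cap\partial B_L\ne\emptyset}\big(1+w(K)e^{3c|K|}\big)\le e^{CL}.
\]
Because $\beta<\infty$, the law of the spins interior to $\Lambda$ under $\nu$ has density at most $e^{CL}$ with respect to $\mu_\Lambda^\pi$. Jensen's inequality now gives $\nu(N_L)=O(L)$. If some site lay on an infinite contour with positive probability, periodicity would give $\nu(N_L)\ge cL^2$.
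\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:D} and the Borel--Cantelli lemma, almost surely on $\Omega_\pi$ the event $D_n^\pi$ holds for all large $n$. This proves (1).

For (2), take $\pi=(1,2)$. Pass to a subsequential limit of $\mu_\Lambda^\pi$ along $\pi$-domains that increase to the plane and satisfy $\Lambda=-\Lambda$. Average this limit over the translations in $\T_0\cap B_L$, and let $\mu_\pi$ be a subsequential limit as $L\to\infty$. This is a $\T_0$-invariant Gibbs measure.

A $\T_0$-translate of a $\pi$-domain is a $\pi$-domain, and $D_n^\pi$ is a local event. So $\mu_\pi$ satisfies the first bound in \eqref{eq:D}, and hence $\mu_\pi(\Omega_\pi)=1$. Define the other five measures as the images of $\mu_\pi$ under translations and the spin flip.

For (3), combine Lemmas \ref{lem:product}, \ref{lem:sum} and \ref{lem:finite} with the Borel--Cantelli lemma. Almost surely, for all large $n$, every contour meeting $B_{3n}$ has diameter at most $n/10$. The points of $B_{2n}$ outside the filled contours can then be joined to one another without crossing $\Sigma$. So $D_n^\pi$ holds for some $\pi$. One label occurs for infinitely many $n$, and for that label $\Omega_\pi$ holds.
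\end{proof}

\section{The magnetization for $S\ge10$}\label{sec:mag}

Theorem \ref{thm:main} used only the convergence of the contour sum. We now need its numerical value. A simple directed cycle of diagonals has the same number $\ell$ of steps in each of the three directions. Its \emph{outer label} is the label of the outer sides of its lozenges.

\begin{lemma}\label{lem:area}
Consider a simple directed cycle of length $3\ell$ with outer label $(i,j)$. It lies on $\T_j$ for one orientation and on $\T_i$ for the other. The number of sites of $\T_i$ strictly inside it is at most $\ell(\ell-1)/2$ in the first case, and at most $(\ell-1)(\ell-2)/2$ in the second.
\end{lemma}

\begin{proof}
The first assertion follows from the positions of the left and right obtuse corners.

Measure area so that $d_1\wedge d_2=d_2\wedge d_3=d_3\wedge d_1=1$. Twice the signed area of the cycle is the sum of $u\wedge v$ over all pairs of steps in which $u$ precedes $v$. The three terms belonging to a triple of steps with different directions add up to $\pm1$. There are $\ell^3$ such triples, and each pair of steps with different directions lies in $\ell$ of them. So the area is at most $\ell^2/2$.

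If the cycle lies on $\T_i$, Pick's formula bounds the number of interior sites by $\ell^2/2-3\ell/2+1$. If it lies on $\T_j$, it encloses at most $\ell^2$ triangles of the lattice $\T_j$. These are centered on $\T_i$ or on the third sublattice. Each interior edge borders one triangle of each kind, and each of the $3\ell$ boundary edges borders one of the second kind. So there are $\ell$ more of the second kind, and at most $(\ell^2-\ell)/2$ of the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mag}]
Work under $\mu_\Lambda^\pi$ and fix $x\in\T_i$. By Lemma \ref{lem:sum}, if $C_0$ is large, the probability that $x$ is on or enclosed by a contour with $r\ge1$ is at most $0.005$. Suppose that this does not happen and that $s_x\ne S$. We claim that $x$ is strictly inside a simple directed cycle with outer label $\pi$ whose cyclic word has no factor $abc$.

Let $U$ be the unbounded component of $\mathbb R^2\setminus\Sigma$, on which $\lambda=\pi$. If $x\in\overline U$, then $x$ belongs to a patch or half-lozenge with label $\pi$. It lies on no $\pi$-edge, so it must be the center of a trefoil. The ring of this trefoil is the required cycle.

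If $x\notin\overline U$, then $x$ is interior to a maximal filled contour made of diagonals. The two sides of a diagonal have different labels, so no diagonal has $U$ on both sides. Hence $x$ is strictly inside a simple cycle in the outer boundary of this contour. The label on the outer side of this cycle is constantly $\pi$, so the cycle is directed. Lemma \ref{lem:tiles} completes the proof of the claim.

Let $p_\ell$ be the number, up to translation, of counterclockwise simple directed cycles of length $3\ell$ with no cyclic factor $abc$. Reversing the words shows that the clockwise count is the same. The outer label determines the spins on the lozenges, so by Lemma \ref{lem:repair} each cycle has probability at most $q^{-\ell}$. The two bounds of Lemma \ref{lem:area} add up to $(\ell-1)^2$. Since $q\ge21$,
\[
\mu_\Lambda^\pi(s_x\ne S)\le0.005+\sum_{\ell\ge2}(\ell-1)^2p_\ell\,21^{-\ell}\le0.49,
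\]
where the last inequality is Lemma \ref{lem:polygons}. Therefore $\mu_\Lambda^\pi(s_x)\ge S/50$, and this bound passes to $\mu_\pi$.

By construction, $\mu_{(1,2)}$ is invariant under $(s_x)\mapsto(-s_{-x})$. The map $x\mapsto-x$ exchanges $\T_1$ and $\T_2$ and preserves $\T_0$. This gives the values $-m$ and $0$, and the other labels follow by symmetry.
\end{proof}

\section{The model for large $S$}\label{sec:six}

We compare two independent samples, as in disagreement percolation \cite{vdB}.

\begin{lemma}\label{lem:couple}
If $S$ is large and the $\pi$-domains $\Lambda$ and $\Lambda'$ contain $B_{4n}$, then the laws of the spins in $B_n$ under $\mu_\Lambda^\pi$ and $\mu_{\Lambda'}^\pi$ are within $Ce^{-cn}$ in total variation.
\end{lemma}

\begin{proof}
Take independent samples from the two measures. If they have a common $\pi$-circuit in $B_{3n}$ that surrounds $B_n$, exchange their spins inside the outermost one. This involution preserves the product measure. So it suffices to bound the probability that there is no such circuit.

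Call contours and rings of trefoil patches \emph{obstacles}. Give a ring size $6$ and weight $2q^{-2}$. Rings are walls, and their lozenges overlap no other obstacle, so Lemma \ref{lem:product} holds for obstacles with the same proof. An edge of the honeycomb of $\pi$ that is not a $\pi$-edge is enclosed by an obstacle or lies within a bounded distance of one.

If there is no common circuit, planar duality gives a path across the annulus, each step of which crosses such an edge in one of the two samples. Retain the obstacles along this path that are not enclosed by another obstacle of either sample. Among them are distinct obstacles $K_1,\dots,K_p$ such that:
\begin{itemize}
\item consecutive ones are within a bounded distance of each other;
\item $K_1$ passes within distance $C(n+|K_1|)$ of the origin;
\item their total size is at least $cn$.
\end{itemize}
As $S\to\infty$ we have $\rho\to0$. By Lemma \ref{lem:sum}, the sum of $|K|^2e^{|K|}w(K)$ over the obstacles through a given site then tends to zero. Sum successively over $K_p,\dots,K_1$ and over the sample to which each belongs. For large $S$, this bounds the probability of such a sequence by $Cn^2e^{-cn}\sum_p2^{-p}$.
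\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $\nu$ be a Gibbs measure carried by $\Omega_\pi$. Conditioning on outermost circuits shows that $\nu$ is a limit of mixtures of measures $\mu_\Lambda^\pi$ with arbitrarily large $\Lambda$. Lemma \ref{lem:couple} gives $\nu=\mu_\pi$. Conditioning $\mu_\pi$ on a tail event gives another such measure, so $\mu_\pi$ is tail trivial and hence extremal.

By Lemma \ref{lem:D}, with $\mu_\pi$-probability at least $1-Ce^{-cn}$ there is a $\pi$-circuit in $B_{12n}$ surrounding $B_{4n}$. Condition on the outermost one and on the spins outside it, and apply Lemma \ref{lem:couple}. We find that the covariance of an event in $B_n$ and an event outside $B_{12n}$ is at most $Ce^{-cn}$ in absolute value.

The last assertion follows from Theorem \ref{thm:main}(3) by conditioning on the tail events $\Omega_\pi$.
\end{proof}

\section{Conclusion}

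We have shown that the spin-$S$ triangular antiferromagnet has an ordered phase at positive temperature whenever $S\ge6$, and in particular that $S_c\le6$. We have not determined $S_c$, and our results say nothing about $1\le S\le11/2$. For $6\le S<10$ we prove that the symmetry is broken, but not that the sublattice magnetization is nonzero. Our temperature range is also far below the natural scale $S^2$, so the model with continuous spins is not covered.

\appendix
\section{Counting words}

\begin{lemma}\label{lem:words}
For $t=0.426$ we have $\sum_na_nt^n<\infty$.
\end{lemma}

\begin{proof}
Cut a word into maximal runs of equal letters. Call an interior run \emph{returning} if the runs before and after it use the same letter, and \emph{turning} otherwise. The word is determined by the letters of its first two runs, the lengths of all its runs and the types of its interior runs.

A turning run of length one is a factor $abc$. The other interior runs fall into three classes:
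\[
\begin{array}{lll}
\text{I}:&\text{returning, of length }1,&\text{total weight }t;\\
\text{II}:&\text{returning of length}\ge2\text{, or turning of length}\ge3,&\text{total weight }u=\dfrac{t^2+t^3}{1-t};\\
\text{III}:&\text{turning, of length }2,&\text{total weight }t^2 .
\end{array}
\]
The sequence III,\,III contains $abbcca$, and the sequence II,\,III,\,II contains $aabbcc$. So, apart from its ends, an allowed word is a sequence of runs of classes I and II. At most one run of class III is inserted between consecutive terms, and none is inserted between two terms of class II. The series therefore converges if
\[
M=\begin{pmatrix}t(1+t^2)&u(1+t^2)\\ t(1+t^2)&u\end{pmatrix}
\le\begin{pmatrix}0.504&0.533\\0.504&0.451\end{pmatrix}
\]
has spectral radius less than one. This holds because $M(1,0.925)^T\le(0.998,0.922)^T$.
\end{proof}

\begin{lemma}\label{lem:polygons}
We have $\sum_{\ell\ge2}(\ell-1)^2p_\ell\,21^{-\ell}<0.485$.
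\end{lemma}

\begin{proof}
Different starting points on a simple cycle give different words. So $6\ell p_\ell$ is at most the number of words with $\ell$ letters of each kind and no cyclic factor $abc$. For $\ell=2$ these are the rotations of $aabbcc$, so $p_2=1$. For $\ell=3$ we use $18p_3\le9!/(3!)^3=1680$.

For $\ell\ge4$, drop the condition on the numbers of letters, and identify the letters with $\Z_3$. A factor $abc$ is then a pair of consecutive equal nonzero differences. The number of words of length $n$ with no such cyclic factor is
\[
\sum_{\omega^3=1}\operatorname{tr}M_\omega^n,\qquad
M_\omega=\begin{pmatrix}1&\omega&\bar\omega\\1&0&\bar\omega\\1&\omega&0\end{pmatrix}.
\]
The eigenvalues of $M_1$ are $1\pm\sqrt2$ and $-1$. For $\omega\ne1$ the characteristic polynomial is $z^3-z^2-1$, which has one root in $(1,1.47)$ and two inside the unit disc. Hence the count is at most $1.01(1+\sqrt2)^n$ for $n\ge12$.

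Put $v=0.671$, so that $v>(1+\sqrt2)^3/21$. Then
\[
\sum_{\ell\ge4}\frac{(\ell-1)^2}{\ell}v^\ell
=\frac{v}{(1-v)^2}-\frac{2v}{1-v}-\log(1-v)-\frac{v^2}{2}-\frac{4v^3}{3}<2.61 .
\]
The series in the lemma is therefore less than
\[
\frac1{441}+\frac{4\cdot94}{9261}+\frac{1.01\cdot2.61}{6}<0.485 .\qedhere
\]
\end{proof}

\end{document}
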